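\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\Lb{\overline{L}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{\underline{#1}}\par\noindent}

\title[Hilbert's 19th problem in vectorial homogenization]{Hilbert's 19th problem\\ in the homogenization of vectorial integrals}
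\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the regularity of the effective Lagrangian of a smooth, periodic, uniformly convex integral functional defined on maps from $\R^d$ to $\R^N$. For $N=1$ the effective Lagrangian is known to be smooth, even in random media with a finite range of dependence. We prove that periodic homogenization preserves smoothness if and only if $d\le 2$ or $N=1$. In all other dimensions, and for every $\alpha>0$, we construct a smooth Lagrangian whose effective Lagrangian is not of class $C^{2,\alpha}$. The result is optimal, because $C^{2,\beta}$ regularity always holds for some $\beta>0$. The main difficulty is to produce, with only two components, a singular minimizer whose linearized system has solutions that barely belong to the energy space.

\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 35B27; 49N60; 35J47; 49J45.

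\smallskip
\noindent{\it Keywords and phrases:} homogenization, effective Lagrangian, Hilbert's 19th problem, elliptic systems, singular minimizers.
\end{abstract}

\maketitle

{\parskip=0em \tableofcontents}

\section{Introduction}\label{sec:intro}

This paper deals with the smoothness of the effective energy of a nonlinear periodic medium. We consider the functionals
\begin{equation}\label{eq:Jeps}
\mathcal J_\eps(u)\coloneqq\int_\Omega L\Big(\frac x\eps,\nabla u(x)\Big)\dd x,\qquad u\in H^1(\Omega;\R^N),\quad \Omega\subset\R^d,
\end{equation}
where $L$ is smooth, periodic in the first variable, and uniformly convex with quadratic growth in the second. As $\eps\to0$, they $\Gamma$-converge to the integral of $\Lb(\nabla u)$, and the effective Lagrangian $\Lb$ is given by a minimum problem on the periodicity cell \cite{Mar,BD}. It is easy to see that $\Lb$ is uniformly convex and of class $C^{1,1}$. Whether it is smooth is a counterpart of Hilbert's 19th problem for homogenization. The derivatives of $\Lb$ are the higher order effective moduli of the medium, and the higher regularity theory of the homogenized equation depends on their existence.

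For scalar unknowns the question was answered by {\sc Armstrong, Ferguson \& Kuusi}. They proved in \cite{AFK1} that $\Lb\in C^{2,\beta}$ for a small $\beta>0$, which comes from Meyers' estimate, and in \cite{AFK2} that $\Lb$ is smooth. The latter result holds for random media with a finite range of dependence. For systems, the available results concern situations in which the microscopic solutions are regular. {\sc Fischer \& Neukamm} \cite{FN} obtain their optimal estimates for scalar equations, for planar systems, and for systems with Uhlenbeck structure, while {\sc Neukamm \& Sch\"affner} \cite{NS} treat elastic composites under small loads. To our knowledge, for general systems it was not known whether anything beyond $C^{2,\beta}$ is true.

Vectorial minimizers may of course be singular. After the linear example of {\sc De Giorgi} \cite{DG}, this was shown for smooth autonomous integrands by {\sc Ne\v cas} \cite{Nec}, by {\sc \v Sver\'ak \& Yan} \cite{SY1,SY2}, and, in the smallest possible dimensions $d=3$ and $N=2$, by {\sc Mooney \& Savin} \cite{MS}. These examples do not decide our question. The number $\Lb(P)$ is an integral, and it need not be affected by a point singularity that merely moves as the mean gradient $P$ varies.

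Our main result, Theorem~\ref{stm:main}, settles the vectorial case. If $d\ge3$ and $N\ge2$, then for every $\alpha>0$ there is a smooth $L$ such that $\Lb\notin C^{2,\alpha}$. Thus, depending on the dimensions, either $\Lb$ is always smooth, or no H\"older exponent for its second derivatives is valid for all $L$.

We briefly describe the argument. We start from the one-homogeneous minimizer $u_0$ of \cite{MS}, whose gradient takes values in a two-dimensional set $\Sigma$. As in \cite{SY1,MS}, we use the fact that the Euler--Lagrange system involves the integrand only through its first derivatives on $\Sigma$. We are therefore free to stiffen the integrand in a direction normal to $\Sigma$. The central step is to choose this stiffening so that the linearized system has a homogeneous solution of degree arbitrarily close to the critical value $-1/2$. Building a rank-one coefficient from a prescribed gradient and a prescribed flux is an idea from \cite{DG}, see also \cite{Sou}. The new difficulty is that the additional flux must be normal to $\Sigma$ and supported in a thin cone. We reduce this requirement to an underdetermined scalar equation on the sphere. We then place the singular point in a soft inclusion surrounded by a stiff periodic matrix, designed so that a change of $P$ excites the singular solution. Finally, we compare two Lagrangians that agree to second order on $\Sigma$, and we show that their effective Lagrangians cannot both be of class $C^{2,\alpha}$.

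\subsection*{Outline of the paper}
Section~\ref{sec:math} contains the hypotheses and the statements, and Section~\ref{sec:pre} the auxiliary results. The stiffened integrand is constructed in Section~\ref{sec:unstable} and the periodic medium in Section~\ref{sec:matrix}. In Section~\ref{sec:conclusions} we prove Theorem~\ref{stm:main}, as well as a variant for autonomous functionals with Dirichlet data.

\section{Mathematical setting and results}\label{sec:math}

The scalar product of $\xi,\eta\in\R^{N\times d}$ is denoted by $\xi:\eta$. By a \emph{tensor} we mean a symmetric linear map of $\R^{N\times d}$ into itself, and for $b\in\R^{N\times d}$ we write $b\otimes b$ for the tensor $\eta\mapsto(b:\eta)b$. Derivatives with respect to the matrix variable are denoted by $D$, and spatial ones by $\nabla$. Divergence and curl act on rows. The ball of radius $r$ centered at the origin is $B_r$, and $\Sp$ is the unit sphere of $\R^3$. The letter $c$ stands for positive constants that may change from line to line.

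The size of the periodicity cell is immaterial, and it is convenient to take $Q\coloneqq(-4,4)^d$. For $P\in\R^{N\times d}$ we set
\[
H^1_P\coloneqq\big\{u\in H^1_{\rm loc}(\R^d;\R^N): y\mapsto u(y)-Py\text{ is $Q$-periodic}\big\}.
\]

\begin{definition}
A function $L\in C^\infty(\R^d\times\R^{N\times d})$ is an \emph{admissible Lagrangian} if it is $Q$-periodic in the first variable and satisfies the following:
\begin{enumerate}[label=\textbf{L\arabic*:},ref={L\arabic*}]
\item\label{L1} There exist $0<\lambda\le\Lambda$ such that $\lambda|\eta|^2\le D^2L(y,\xi)\eta:\eta\le\Lambda|\eta|^2$ for all $y,\xi,\eta$.
\item\label{L2} Every derivative of $D^2L$ with respect to $(y,\xi)$ is bounded.
\end{enumerate}
Its \emph{effective Lagrangian} is
\begin{equation}\label{eq:cell}
\Lb(P)\coloneqq\min\left\{\fint_Q L\big(y,\nabla u(y)\big)\dd y: u\in H^1_P\right\}.
\end{equation}
\end{definition}

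We first record the positive results, which are essentially known. The first assertion follows from the argument of \cite{AFK1}, and the second from classical regularity theory. Short proofs are given in Subsection~\ref{sec:lin}.

\begin{proposition}\label{stm:positive}
Let $L$ be an admissible Lagrangian.
\begin{enumerate}
\item There exists $\beta>0$, depending only on $d$, $N$ and $\Lambda/\lambda$, such that $\Lb$ is of class $C^{2,\beta}$.
\item If $d\le2$ or $N=1$, then $\Lb$ is of class $C^\infty$.
\end{enumerate}
\end{proposition}

Our main result shows that neither assertion can be improved.

\begin{theorem}\label{stm:main}
Let $d\ge3$, $N\ge2$ and $\alpha\in(0,1)$. There exists an admissible Lagrangian $L$ such that
\begin{equation}\label{eq:main}
\limsup_{P\to0}\frac{\big|\Lb(P)-\Lb(0)-D\Lb(0):P-\frac12D^2\Lb(0)P:P\big|}{|P|^{2+\alpha}}=+\infty.
\end{equation}
In particular, $\Lb$ is not of class $C^{2,\alpha}$ in any neighborhood of $0$, and it is not three times differentiable at $0$.
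\end{theorem}

\begin{coro}
Every admissible Lagrangian on $\R^d\times\R^{N\times d}$ has a smooth effective Lagrangian if and only if $d\le2$ or $N=1$.
\end{coro}

\begin{remark}
A deterministic periodic Lagrangian is a particular lattice-stationary random field with a finite range of dependence. Hence the smoothness theorem of \cite{AFK2} does not extend to systems in dimension $d\ge3$.
\end{remark}

\begin{remark}
The theorem locates the loss of smoothness at one value of $P$. We do not know how large the set of such values can be. Since the construction uses cut-off functions, it says nothing about real analytic Lagrangians.
\end{remark}

It is enough to treat $d=3$ and $N=2$, and we do so in three steps. Proposition~\ref{stm:mode} provides a very singular solution of a linearized system. Proposition~\ref{stm:matrix} shows that such a singularity occurs in a linearized cell problem. Lemma~\ref{stm:conc} turns this linear information into a lower bound for the nonlinear energy.

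\section{Preliminaries}\label{sec:pre}

\subsection{Linear systems with measurable coefficients}
Let $A$ be a measurable field of tensors with $\lambda|\eta|^2\le A\eta:\eta\le\Lambda|\eta|^2$. We say that $v\in H^1_{\rm loc}$ is \emph{$A$-harmonic} if $\dive(A\nabla v)=0$ in the weak sense. The following facts are standard consequences of Caccioppoli's inequality, see \cite{Gia}. The first is Widman's hole-filling estimate and the third is Meyers' estimate.

\begin{lemma}\label{stm:linear}
There exist $\beta_0\in(0,1)$, $q\in(2,4)$ and $c>0$, depending only on $d$, $N$ and $\Lambda/\lambda$, with the following properties.
\begin{enumerate}
\item If $v\in H^1(B_R;\R^N)$ is $A$-harmonic and $r<R$, then
\[
\int_{B_r}|\nabla v|^2\dd x\le c\Big(\frac rR\Big)^{\beta_0}\int_{B_R}|\nabla v|^2\dd x.
\]
\item A sequence of $A$-harmonic maps that is bounded in $H^1(B_R;\R^N)$ has a subsequence converging strongly in $H^1(B_r;\R^N)$ for all $r<R$.
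\item If $A$ is $Q$-periodic, then for every $M\in\R^{N\times d}$ there is an $A$-harmonic map $w\in H^1_M$, unique up to constants, and $\|\nabla w\|_{L^q(Q)}\le c|M|$.
\end{enumerate}
\end{lemma}

\subsection{Linearization of the cell problem}\label{sec:lin}
Let $L$ be admissible, and let $u_P$ be the minimizer in \eqref{eq:cell}. Up to constants, it is the only solution in $H^1_P$ of $\dive DL(y,\nabla u_P)=0$. We set $\mathbf A_P(y)\coloneqq D^2L(y,\nabla u_P(y))$.

\begin{lemma}[cf.~Section~2.3 in \cite{AFK1}]\label{stm:linearization}
If $w\in H^1_M$ is $\mathbf A_P$-harmonic, then
\begin{equation}\label{eq:linearization}
\int_Q|\nabla u_{P+M}-\nabla u_P-\nabla w|^2\dd y\le c\int_Q\min\big\{|\nabla w|^2,|\nabla w|^4\big\}\dd y,
\end{equation}
where $c$ depends only on $L$.
\end{lemma}

\begin{proof}
By \ref{L1} and \ref{L2}, the remainder
\[
\mathcal R\coloneqq DL(y,\nabla u_P+\nabla w)-DL(y,\nabla u_P)-\mathbf A_P\nabla w
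\]
satisfies $|\mathcal R|\le c\min\{|\nabla w|,|\nabla w|^2\}$. The map $z\coloneqq u_{P+M}-u_P-w$ is periodic, so it may be used as a test function in the equations for $u_{P+M}$, $u_P$ and $w$. We get
\[
\lambda\int_Q|\nabla z|^2\dd y\le\int_Q\big[DL(y,\nabla u_{P+M})-DL(y,\nabla u_P+\nabla w)\big]:\nabla z\dd y=-\int_Q\mathcal R:\nabla z\dd y,
\]
and \eqref{eq:linearization} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stm:positive}]
The function $\Lb$ is convex, and the competitor $u_P+My$ yields
\[
\Lb(P+M)\le\Lb(P)+M:\fint_QDL(y,\nabla u_P)\dd y+\frac\Lambda2|M|^2.
\]
Hence $\Lb$ is differentiable and $D\Lb(P)=\fint_QDL(y,\nabla u_P)\dd y$. We keep the notation of the previous proof. Since $\min\{s^2,s^4\}\le s^q$ for $s\ge0$, Lemma~\ref{stm:linear}(3) gives
\[
\Big|D\Lb(P+M)-D\Lb(P)-\fint_Q\mathbf A_P\nabla w\dd y\Big|\le c\big(\|\nabla z\|_{L^2(Q)}+\|\mathcal R\|_{L^2(Q)}\big)\le c|M|^{q/2},
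\]
uniformly in $P$. As $\nabla w$ is linear in $M$, assertion (1) holds with $\beta=q/2-1$, and
\begin{equation}\label{eq:hessian}
D^2\Lb(P)M=\fint_Q\mathbf A_P\nabla w\dd y.
\end{equation}

If $d\le2$ or $N=1$, then $u_P$ is smooth by the theorems of Morrey and of De Giorgi and Nash \cite{Gia}. The map $(P,\varphi)\mapsto\dive DL(y,P+\nabla\varphi)$ is smooth from $\R^{N\times d}\times C^{2,1/2}$ to $C^{0,1/2}$, where the H\"older spaces consist of periodic maps with zero mean. At a smooth solution, its differential in $\varphi$ is an isomorphism by the Lax--Milgram lemma and Schauder's estimates. By the implicit function theorem, $\nabla u_P$ depends smoothly on $P$ in $C^{1,1/2}$, and (2) follows.
\end{proof}

\subsection{Two theorems on one-homogeneous maps}
Our construction relies on the following results.

\begin{theorem}[Mooney \& Savin \cite{MS}]\label{stm:MS}
There exist a smooth, uniformly convex function $F\colon\R^{2\times3}\to\R$ with bounded second derivatives, and a nonzero map $u_0\colon\R^3\to\R^2$ that is positively one-homogeneous, even, and smooth outside the origin, such that $\dive DF(\nabla u_0)=0$ in $\R^3$.
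\end{theorem}

\begin{theorem}[Han, Nadirashvili \& Yuan \cite{HNY}]\label{stm:HNY}
Let $v\in W^{2,2}_{\rm loc}(\R^3)$ be positively one-homogeneous. If $\sum_{i,j}a_{ij}\partial_{ij}v=0$ almost everywhere, with bounded, measurable and uniformly elliptic coefficients, then $v$ is linear.
\end{theorem}

\begin{remark}\label{rk:F}
We may and do assume that all the derivatives of $F$ of order at least two are bounded. Indeed, any mollification $\widetilde F$ of $F$ has this property and the same convexity constant. Let $\zeta\in C^\infty_c(\R^{2\times3})$ be equal to $1$ near the range of $\nabla u_0$. If the mollification radius is small, then $\widetilde F+\zeta(F-\widetilde F)$ is uniformly convex, and it can replace $F$.
\end{remark}

\subsection{An underdetermined equation on the sphere}
We denote by $\nabla_\Sp$ and $\dive_\Sp$ the gradient and the divergence on $\Sp$. A \emph{cap} is an open geodesic disc smaller than a hemisphere. In contrast with the usual divergence equation, the equation below has no compatibility condition. The commutator identity in the proof is an elementary case of the algebraic solvability of underdetermined systems due to {\sc Gromov} \cite[Section~2.3.8]{Gro}.

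\begin{lemma}\label{stm:div}
Let $K$ be a cap with center $\theta_0$, and let $\omega$ be a smooth one-form on $K$ with $\mathrm d\omega(\theta_0)\ne0$. For every $f\in C^\infty_c(K)$ there is a smooth tangent field $X$, compactly supported in $K$, such that $\dive_\Sp X+\omega(X)=f$.
\end{lemma}

\begin{proof}
In normal coordinates $z$ at $\theta_0$, the cap is a disc $\{|z|<\rho\}$. After multiplying $X$ and $f$ by the area element, the equation reads
\[
T_1X^1+T_2X^2=f,\qquad T_i\coloneqq\partial_i+\omega_i.
\]
The commutator $T_1T_2-T_2T_1$ is the multiplication by $\nu\coloneqq\partial_1\omega_2-\partial_2\omega_1$. Let $\rho'<\rho$ be such that $\supp f\subset\{|z|<\rho'\}$. We choose $\delta\in(0,\rho')$ so that $\delta^2+\rho'^2<\rho^2$ and $\nu\ne0$ on $[-\delta,\delta]^2$, and we fix $\varphi\in C^\infty_c(-\delta,\delta)$ with integral $1$.

With $\mu(z)\coloneqq\exp\int_0^{z_1}\omega_1(s,z_2)\dd s$, we define
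\[
f_1(z)\coloneqq\frac{\varphi(z_1)}{\mu(z)}\int_\R(\mu f)(s,z_2)\dd s,\qquad
Y^1(z)\coloneqq\frac1{\mu(z)}\int_{-\infty}^{z_1}\big(\mu(f-f_1)\big)(s,z_2)\dd s.
\]
Then $f_1$ is supported in $[-\delta,\delta]\times[-\rho',\rho']$, the function $Y^1$ is compactly supported in the disc, and $T_1Y^1=f-f_1$. The same procedure in the second variable, applied to $f_1$, gives a compactly supported $Y^2$ with $T_2Y^2=f_1-f_2$ and $\supp f_2\subset[-\delta,\delta]^2$. Setting $\psi\coloneqq f_2/\nu$, we conclude that $X\coloneqq(Y^1+T_2\psi,\,Y^2-T_1\psi)$ is a solution.
\end{proof}

\section{Stiffening of a singular minimizer}\label{sec:unstable}

From now on $d=3$ and $N=2$, unless otherwise stated, and $F$, $u_0$ are as in Theorem~\ref{stm:MS} and Remark~\ref{rk:F}. We set
\[
g\coloneqq\nabla u_0|_\Sp,\qquad\Sigma\coloneqq g(\Sp),\qquad A_0\coloneqq D^2F(\nabla u_0).
\]
The field $A_0$ is zero-homogeneous and smooth outside the origin. Let $\beta_0\in(0,1)$ be its exponent in Lemma~\ref{stm:linear}(1). Given $\alpha\in(0,1)$, we fix numbers $\gamma$ and $a$ such that
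\begin{equation}\label{eq:parameters}
0<1+2a<\gamma<\beta_0,\qquad\frac6{3-\gamma}\le2+\alpha.
\end{equation}
In particular, $a\in(-1/2,0)$.

\subsection{The image of the gradient}
Let $H^i\coloneqq\nabla^2u_0^i$, $i=1,2$, be the Hessians of the components of $u_0$. By homogeneity $H^i(\theta)\theta=0$ for $\theta\in\Sp$, so that $H^i(\theta)$ may be regarded as a symmetric endomorphism of the tangent plane $\mathrm T_\theta\Sp$. For $v\in\mathrm T_\theta\Sp$, the matrix $\mathrm dg(\theta)v$ has rows $H^1(\theta)v$ and $H^2(\theta)v$.

\begin{lemma}\label{stm:geometry}
After a rotation of the target $\R^2$, there is an open set $O\subset\R^{2\times3}$ such that $V\coloneqq g^{-1}(O)$ is nonempty and the following hold:
\begin{enumerate}
\item $g$ is a diffeomorphism of $V$ onto the embedded surface $\Sigma\cap O$;
\item for $\theta\in V$, $H^1(\theta)$ is invertible on $\mathrm T_\theta\Sp$, and $S(\theta)\coloneqq-H^1(\theta)^{-1}H^2(\theta)$ is not a multiple of the identity.
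\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset\Sp$ be the open set where $H^1$ and $H^2$ are linearly independent. We first show that $I\neq\emptyset$. Otherwise we may write $H^k(x)=e^k(x)h(x)$ for $x\ne0$, with a measurable unit vector $e(x)\in\R^2$ and a symmetric matrix $h(x)$. The Euler--Lagrange system reads $\sum_{i,j,l}(A_0)^{kl}_{ij}H^l_{ij}=0$ for $k=1,2$. Multiplying by $e^k$ and summing, we find
\[
\sum_{i,j}a_{ij}h_{ij}=0,\qquad a_{ij}\coloneqq\sum_{k,l}(A_0)^{kl}_{ij}e^ke^l.
\]
Thus both components of $u_0$ solve a uniformly elliptic equation. They belong to $W^{2,2}_{\rm loc}(\R^3)$, so they are linear by Theorem~\ref{stm:HNY}. This is impossible, because $u_0$ is even and nonzero.

Two symmetric $3\times3$ matrices that vanish on a common plane are linearly dependent. Therefore
\begin{equation}\label{eq:kernel}
\ker H^1(\theta)\cap\ker H^2(\theta)=\R\theta\qquad\text{for }\theta\in I,
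\end{equation}
and $g$ is an immersion on $I$. The set $Z\subset\Sp$ where $g$ is not an immersion is compact, and $\mathcal H^2(g(Z))=0$ by the area formula. Hence there is a cap $V_0\subset I$ on which $g$ is an embedding and whose image does not meet $g(Z)$. For $\theta\in V_0$ the set $g^{-1}(g(\theta))$ is compact and discrete, hence finite. Let $\theta_0\in V_0$ minimize its cardinality $n(\theta)$.

We claim that $n(\theta_0)=1$. Take disjoint neighborhoods of the preimages of $g(\theta_0)$ on which $g$ is an embedding. If $\theta$ is close to $\theta_0$, all the preimages of $g(\theta)$ lie in these neighborhoods, and by minimality each neighborhood contains exactly one. Suppose that one of the neighborhoods, say $V_1$, does not contain $\theta_0$, and let $\theta'\in V_1$ satisfy $g(\theta')=g(\theta)$. Near $g(\theta_0)$ the surface $g(V_0)$ is contained in $g(V_1)$, so $\mathrm dg(\theta)$ and $\mathrm dg(\theta')$ have the same range. All the matrices in the range of $\mathrm dg(\theta')$ annihilate $\theta'$. Consequently $H^1(\theta)\theta'=H^2(\theta)\theta'=0$, and $\theta'=-\theta$ by \eqref{eq:kernel}. Since $g$ is odd, it vanishes near $\theta_0$, a contradiction.

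By compactness, $g^{-1}(O)\subset V_0$ for every sufficiently small ball $O$ centered at $g(\theta_0)$, and (1) follows. Finally, the determinant is a nondegenerate quadratic form on the three-dimensional space of symmetric $2\times2$ matrices, so it does not vanish identically on any plane. Hence some combination of $H^1(\theta_0)$ and $H^2(\theta_0)$ is invertible on $\mathrm T_{\theta_0}\Sp$. We rotate the target, change $F$ accordingly, and shrink $O$, so that $H^1$ is invertible on $V$. As $V\subset I$, this proves (2).
\end{proof}

For $\theta\in V$, a matrix $\tau$ with rows $\tau^1,\tau^2$ is normal to $\Sigma$ at $g(\theta)$ if and only if $H^1(\theta)\tau^1+H^2(\theta)\tau^2=0$. In particular, this is the case when
\begin{equation}\label{eq:normal}
\tau^1=S(\theta)Y+s^1\theta,\qquad\tau^2=Y+s^2\theta,\qquad\text{with }Y\in\mathrm T_\theta\Sp,\ s\in\R^2.
\end{equation}

\subsection{A solution of almost critical homogeneity}
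The next proposition is the core of the paper.

\begin{proposition}\label{stm:mode}
There exist $b\in C^\infty(\Sp;\R^{2\times3})$ and a nonzero $W\in C^\infty(\Sp;\R^2)$ with the following properties:
\begin{enumerate}
\item $\supp b\subset V$, and $b(\theta)$ is normal to $\Sigma$ at $g(\theta)$ for every $\theta\in V$;
\item if $b$ is extended by zero-homogeneity and
\begin{equation}\label{eq:A}
A\coloneqq A_0+b\otimes b,
\end{equation}
then $w_a(x)\coloneqq|x|^aW(x/|x|)$ is $A$-harmonic in $\R^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
A field that is smooth outside the origin and homogeneous of degree $a-1>-3/2$ belongs to $L^2_{\rm loc}(\R^3)$. If it is divergence-free outside the origin, then it is so in $\R^3$, because the integral of its modulus over $\partial B_r$ is $O(r^{a+1})$. Hence all the equations need to be checked only for $x\ne0$.

For $W\colon\Sp\to\R^2$ we define
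\[
\cA W\coloneqq\dive\Big(A_0\nabla\big(|x|^aW(x/|x|)\big)\Big)\Big|_\Sp.
\]
This is a strongly elliptic second order system on $\Sp$ with smooth coefficients. A nonzero element of its kernel would give an $A_0$-harmonic map whose Dirichlet integral on $B_r$ is a positive multiple of $r^{1+2a}$. This is excluded by Lemma~\ref{stm:linear}(1) and \eqref{eq:parameters}. By the Fredholm alternative and elliptic regularity, $\cA\colon W^{2,p}(\Sp;\R^2)\to L^p(\Sp;\R^2)$ is invertible for $1<p<\infty$.

\step{Step 1: choice of $W$}
Fix $\theta_0\in V$ and normal coordinates $z$ at $\theta_0$. The principal part of $-\cA$, frozen at $\theta_0$, has a positive definite symbol $\mathsf p(\eta)$. It admits a fundamental matrix of the form
\[
E(z)=G\log\frac1{|z|}+E_0\Big(\frac z{|z|}\Big),\qquad G\coloneqq\frac1{4\pi^2}\int_{|\eta|=1}\mathsf p(\eta)^{-1}\dd\mathcal H^1(\eta),
\]
with $E_0$ smooth \cite[Chapter~III]{John}. Note that $G$ is invertible. If we multiply $EG^{-1}e_2$ by a cut-off function equal to $1$ near $\theta_0$ and apply $\cA$, the result outside $\theta_0$ is $O(1/|z|)$. This error lies in $L^{3/2}$, so it is removed by a correction in $W^{2,3/2}\subset L^\infty$. We obtain a map $W_*$, smooth on $\Sp\setminus\{\theta_0\}$, such that
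\[
\cA W_*=0\quad\text{on }\Sp\setminus\{\theta_0\},\qquad W_*(z)=e_2\log\frac1{|z|}+O(1)\quad\text{as }z\to0.
\]
Let $m_0\coloneqq1+|S(\theta_0)|$, and consider the convex cone $\mathcal C\coloneqq\{t\in\R^2:m_0|t^1|<t^2\}$. There is a cap $K$ centered at $\theta_0$, with $\overline K\subset V$, such that $|S|\le m_0$ on $\overline K$ and $W_*\in\mathcal C$ on $\overline K\setminus\{\theta_0\}$.

We can choose a symmetric $2\times2$ matrix $J$ such that $JS(\theta_0)$ is not symmetric. Otherwise $S(\theta_0)$ would be symmetric and would commute with every symmetric matrix, contrary to Lemma~\ref{stm:geometry}(2). Let $v(z)\coloneqq\frac12Jz\cdot z$. Let $\zeta\in C^\infty_c(K;[0,1])$ be equal to $1$ near $\theta_0$, with support so small that $(v,1)\in\mathcal C$ on it. We set
\[
W\coloneqq\zeta\,(v,1)+(1-\zeta)W_*.
\]
Then $W$ is smooth on $\Sp$, it takes values in $\mathcal C$ on $\overline K$, and $\cA W$ is compactly supported in $K$. In particular, the endomorphism $W^2\,\mathrm{Id}+W^1S$ is invertible on $\overline K$.

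\step{Step 2: a family of normal fluxes}
Let $X$ be a smooth tangent field on $\Sp$ that vanishes outside $K$. We put $Y\coloneqq(W^2\,\mathrm{Id}+W^1S)^{-1}X$, and we let $\tau_{\rm t}$ be the matrix field with rows $SY$ and $Y$, extended by zero outside $K$. Then $X=W^1SY+W^2Y$, whence
\begin{equation}\label{eq:divX}
\dive_\Sp X=\tau_{\rm t}:\nabla_\Sp W+W\cdot\dive_\Sp\tau_{\rm t}.
\end{equation}
We define
\begin{equation}\label{eq:tau}
\tau\coloneqq\tau_{\rm t}+s\otimes\theta,\qquad s\coloneqq-\frac{\dive_\Sp\tau_{\rm t}+\cA W}{a+1},
\end{equation}
and we extend $\tau$ to $\R^3\setminus\{0\}$ by homogeneity of degree $a-1$. On $\Sp$, the field $\tau$ vanishes outside $K$, and it is normal to $\Sigma$ by \eqref{eq:normal}. Moreover $\dive\tau=\dive_\Sp\tau_{\rm t}+(a+1)s=-\cA W$ on $\Sp$, so that
\begin{equation}\label{eq:flux}
\dive(A_0\nabla w_a+\tau)=0\qquad\text{in }\R^3\setminus\{0\}.
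\end{equation}

On $\Sp$ we have $\nabla w_a=\nabla_\Sp W+aW\otimes\theta$. Let $k\coloneqq-a/(a+1)\in(0,1)$. By \eqref{eq:divX} and \eqref{eq:tau}, on $K$
\begin{equation}\label{eq:power}
\begin{aligned}
\tau:\nabla w_a&=\tau_{\rm t}:\nabla_\Sp W+k\,W\cdot(\dive_\Sp\tau_{\rm t}+\cA W)\\
&=k\big(\dive_\Sp X+\omega(X)+W\cdot\cA W\big),
\end{aligned}
\end{equation}
where $\omega$ is the smooth one-form on $\overline K$ given by
\[
\omega\coloneqq\frac{1-k}k\,\big(\mathrm dW^1\circ S+\mathrm dW^2\big)\circ(W^2\,\mathrm{Id}+W^1S)^{-1}.
\]
Near $\theta_0$ we have $W=(v,1)$, and both $v$ and $\mathrm dv$ vanish at $\theta_0$. Therefore
\[
\partial_i\omega_j(\theta_0)=\frac{1-k}k\big(JS(\theta_0)\big)_{ij},
\]
and $\mathrm d\omega(\theta_0)\ne0$ by the choice of $J$.

\step{Step 3: choice of $X$}
We now make \eqref{eq:power} positive on $K$. Write $K=\{\rho>0\}$, where $\rho(\theta)\coloneqq\theta\cdot\theta_0-\rho_0$ and $\rho_0\in(0,1)$. Let $X_0\coloneqq e^{-1/\rho}\nabla_\Sp\rho$ in $K$ and $X_0\coloneqq0$ elsewhere. In $K$ we have
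\[
\dive_\Sp X_0+\omega(X_0)=\frac{e^{-1/\rho}}{\rho^2}\Big(|\nabla_\Sp\rho|^2+\rho^2\big(\Delta_\Sp\rho+\omega(\nabla_\Sp\rho)\big)\Big).
\]
The last factor is positive on $\partial K$, and $\cA W=0$ near $\partial K$. Hence there is $f\in C^\infty_c(K)$ such that
\[
\dive_\Sp X_0+\omega(X_0)+W\cdot\cA W+f>0\qquad\text{in }K.
\]
Let $X_1$ be the field associated with $f$ by Lemma~\ref{stm:div}, and take $X\coloneqq X_0+X_1$. By \eqref{eq:power}, $p\coloneqq\tau:\nabla w_a$ is positive in $K$. We define
\[
b\coloneqq\frac\tau{\sqrt p}\quad\text{in }K,\qquad b\coloneqq0\quad\text{in }\Sp\setminus K.
\]
Near $\partial K$ we have $X=X_0$ and $\cA W=0$. There $\tau=e^{-1/\rho}\rho^{-2}\tilde\tau$ and $p=e^{-1/\rho}\rho^{-2}\tilde p$, where $\tilde\tau$ and $\tilde p$ are smooth up to $\partial K$ and $\tilde p>0$ on $\partial K$. Thus $b$ vanishes to infinite order on $\partial K$ and is smooth on $\Sp$. This proves (1). Finally, $(b\otimes b)\nabla w_a=\tau$ on $\Sp$, hence everywhere by homogeneity, and (2) follows from \eqref{eq:flux}.
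\end{proof}

\subsection{The stiffened integrands}
We next realize the field $A$ in \eqref{eq:A} as the second derivative of a convex integrand along $\nabla u_0$.

\begin{lemma}\label{stm:Fkappa}
There exist $\ell,\phi\in C^\infty_c(\R^{2\times3})$ and $\kappa_0>0$ such that
\begin{equation}\label{eq:ell}
\ell(\nabla u_0)=0,\qquad D\ell(\nabla u_0)=b,
\end{equation}
and such that for all $\kappa\in[0,\kappa_0]$ the function $F_\kappa\coloneqq F+\phi+\kappa\ell^4$ is uniformly convex and satisfies
\begin{equation}\label{eq:jet}
F_\kappa(\nabla u_0)=F(\nabla u_0),\qquad DF_\kappa(\nabla u_0)=DF(\nabla u_0),\qquad D^2F_\kappa(\nabla u_0)=A.
\end{equation}
\end{lemma}

\begin{proof}
Let $O'\subset O$ be a tubular neighborhood of the surface $\Sigma\cap O$, with normal projection $\pi$. Let $\zeta\in C^\infty_c(O')$ be equal to $1$ near $g(\supp b)$, and set
\[
\ell(\xi)\coloneqq\zeta(\xi)\,b\big(g^{-1}(\pi(\xi))\big):\big(\xi-\pi(\xi)\big).
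\]
On the surface, $\xi-\pi(\xi)$ vanishes and its differential is the orthogonal projection onto the normal space. Since $b$ is normal, \eqref{eq:ell} holds on $V$. It also holds on $\Sp\setminus V$, where $b=0$ and $g\notin O$.

Let $\psi\colon\R\to\R$ be smooth and convex, with $\psi(t)=t^2/2$ near $0$ and $|\psi'|\le1$. For $\delta>0$, the function $\phi\coloneqq\delta^2\psi(\ell/\delta)$ is compactly supported and
\[
D^2\phi=\psi''(\ell/\delta)\,D\ell\otimes D\ell+\delta\,\psi'(\ell/\delta)\,D^2\ell\ge-c\,\delta\,\mathrm{Id}.
\]
Thus $F_\kappa$ is uniformly convex if $\delta$ and $\kappa_0$ are small. The identities \eqref{eq:jet} follow from \eqref{eq:ell}.
\end{proof}

\section{Embedding in a stiff periodic matrix}\label{sec:matrix}

In this section we build periodic Lagrangians that coincide with $F_\kappa$ for $y\in B_1$. We then use the freedom left outside the ball to make the solution of the linearized cell problem at least as singular as $w_a$.

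\subsection{The periodic Lagrangians}
The field $\sigma_0\coloneqq DF(\nabla u_0)$ is zero-homogeneous and divergence-free, so that $\curl(\sigma_0\times x)=2\sigma_0$ row by row. Let $\zeta\in C^\infty_c(B_3)$ be equal to $1$ on $B_2$, and let $\bar u$ and $\bar\sigma$ be the $Q$-periodic extensions of
\[
\zeta u_0\qquad\text{and}\qquad\tfrac12\curl(\zeta\,\sigma_0\times x).
\]
They are smooth outside $8\mathbb Z^3$, they agree with $u_0$ and $\sigma_0$ on $B_2$, and $\dive\bar\sigma=0$ in $\R^3$.

Let $C$ be a smooth $Q$-periodic field of positive definite tensors, and let $\chi\in C^\infty_c(B_2;[0,1])$ be equal to $1$ on $B_1$. We extend $\chi$ periodically, and for $\kappa\in[0,\kappa_0]$ we set
\begin{equation}\label{eq:Lkappa}
L_\kappa(y,\xi)\coloneqq\chi(y)F_\kappa(\xi)+\big(1-\chi(y)\big)\Big[\bar\sigma(y):\xi+\tfrac12C(y)\big(\xi-\nabla\bar u(y)\big):\big(\xi-\nabla\bar u(y)\big)\Big].
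\end{equation}
Since $1-\chi$ vanishes near $8\mathbb Z^3$, these are admissible Lagrangians. By \eqref{eq:jet}, for $y\in Q\setminus\{0\}$ the value $L_\kappa(y,\nabla\bar u)$ does not depend on $\kappa$, and
\begin{equation}\label{eq:bfA}
DL_\kappa(y,\nabla\bar u)=\bar\sigma,\qquad D^2L_\kappa(y,\nabla\bar u)=\mathbf A\coloneqq\chi A+(1-\chi)C.
\end{equation}
Hence $\bar u$ solves the cell problem with mean gradient $0$ for every $\kappa$. By \eqref{eq:hessian} and the formula for $D\Lb$,
\begin{equation}\label{eq:samejet}
\Lb_\kappa(0),\quad D\Lb_\kappa(0)\quad\text{and}\quad D^2\Lb_\kappa(0)\quad\text{do not depend on }\kappa.
\end{equation}

\subsection{Choice of the matrix}
We regard $\mathbf A$ as a $Q$-periodic field. It is smooth outside $8\mathbb Z^3$.

\begin{proposition}\label{stm:matrix}
One can choose $C$, $\chi$ and $M\in\R^{2\times3}$ so that the $\mathbf A$-harmonic map $w\in H^1_M$ satisfies
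\begin{equation}\label{eq:singular}
\limsup_{r\to0}\ r^{-\gamma}\int_{B_r}|\nabla w|^2\dd y=+\infty.
\end{equation}
\end{proposition}

The proof uses the classical fact that a very stiff matrix behaves as if its inclusions were voids, and thus prescribes their boundary values, see \cite[Chapter~3]{JKO}.

\begin{proof}
We first find a sufficient condition for \eqref{eq:singular} that is stable under perturbations.

\step{Step 1: the amplitude of the singularity}
Let $\mathcal X$ be the Hilbert space of $A$-harmonic maps in $H^1(B_1;\R^2)$ modulo constants, with norm $\|\nabla v\|_{L^2(B_1)}$. Since $A$ is zero-homogeneous, $\mathsf Dv\coloneqq v(\cdot/2)$ defines an operator on $\mathcal X$, which is compact by Lemma~\ref{stm:linear}(2). Proposition~\ref{stm:mode} shows that $2^{-a}$ is an eigenvalue of $\mathsf D$. By the Riesz--Schauder theorem there is a nonzero continuous linear functional $\mathfrak a$ on $\mathcal X$ such that $\mathfrak a\circ\mathsf D=2^{-a}\mathfrak a$. For $v\in\mathcal X$ and $r=2^{-j}$ we get
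\[
r^{2a}|\mathfrak a(v)|^2=|\mathfrak a(\mathsf D^jv)|^2\le\frac cr\int_{B_r}|\nabla v|^2\dd y.
\]
As $1+2a<\gamma$, it suffices to achieve $\mathfrak a(w|_{B_1})\ne0$. By solving the Dirichlet problem, we identify $\mathfrak a$ with a nonzero continuous functional on $H^{1/2}(\Sp;\R^2)$ that vanishes on constants.

\step{Step 2: the perforated problem}
Let $Q^1\coloneqq Q\setminus\overline B_1$, and let $h$ minimize $\int_{Q^1}|\nabla h|^2\dd y$ among the scalar functions on $\R^3\setminus(\overline B_1+8\mathbb Z^3)$ such that $h-y_1$ is periodic. Then $h$ is harmonic, smooth up to $\Sp$, and has zero normal derivative there. It is not constant on $\Sp$, for otherwise it would be constant everywhere by unique continuation. Hence $\nabla_\Sp h\ne0$ on a nonempty open set $U\subset\Sp$.

We claim that there exist $e\in\R^2$ and a diffeomorphism $\Phi$ of $\Sp$, smoothly isotopic to the identity, such that
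\begin{equation}\label{eq:Phi}
\mathfrak a\big((h\circ\Phi)\,e\big)\ne0.
\end{equation}
Suppose not, and take $\Phi=R\circ\Psi_t$, where $R$ is a rotation and $\Psi_t$ is the flow of a smooth tangent field $X$. Differentiating at $t=0$, we find $\mathfrak a\big((\nabla_\Sp(h\circ R)\cdot X)\,e\big)=0$ for all $e$. Every function in $C^\infty_c(R^{-1}U)$ has the form $\nabla_\Sp(h\circ R)\cdot X$, and the sets $R^{-1}U$ cover $\Sp$. By a partition of unity $\mathfrak a=0$, a contradiction.

Let $\Phi_t$ be a smooth isotopy with $\Phi_0=\mathrm{id}$ and $\Phi_1=\Phi$. We extend $\Phi$ to $Q$ by setting $\Phi(r\theta)\coloneqq r\,\Phi_{t(r)}(\theta)$, where $t\in C^\infty_c((1/2,2);[0,1])$ and $t(1)=1$, and then to $\R^3$ so that $\Phi-\mathrm{id}$ is periodic. Define the smooth periodic tensor field $C_0$ by
\[
C_0\,\eta\coloneqq(\det\nabla\Phi)\,\eta\,(\nabla\Phi)^{-1}(\nabla\Phi)^{-T},
\]
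and let $M\coloneqq e\otimes e_1$. By a change of variables, $\hat w\coloneqq(h\circ\Phi)\,e$ minimizes
\[
\mathcal E(v)\coloneqq\int_{Q^1}C_0\nabla v:\nabla v\dd y
\]
among the maps $v$ such that $v-My$ is periodic. We extend $\hat w$ into the holes, so that $\hat w\in H^1_M$.

\step{Step 3: high contrast and smoothing}
Let $w_n\in H^1_M$ be the minimizer of $\int_{B_1}A\nabla v:\nabla v\dd y+n\,\mathcal E(v)$. The minimality of $\hat w$ and that of $w_n$ give
\[
\mathcal E(w_n-\hat w)=\mathcal E(w_n)-\mathcal E(\hat w)\le\frac1n\int_{B_1}A\nabla\hat w:\nabla\hat w\dd y.
\]
Thus, up to constants, $w_n\to\hat w$ in $H^1(Q^1;\R^2)$, and the traces converge in $H^{1/2}(\Sp;\R^2)$. By \eqref{eq:Phi} we can fix $n$ so that $\mathfrak a(w_n)\ne0$, and we set $C\coloneqq nC_0$.

Finally, let $\chi$ run through a sequence of cut-off functions as in \eqref{eq:Lkappa} that converges almost everywhere in $Q$ to the characteristic function of $B_1$. The corresponding fields $\mathbf A$ are uniformly elliptic and bounded, and they converge almost everywhere to the coefficient $\mathbf A_n$ of the problem solved by $w_n$. Testing both equations with $w-w_n$, we get
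\[
\|\nabla w-\nabla w_n\|_{L^2(Q)}\le c\,\|(\mathbf A-\mathbf A_n)\nabla w_n\|_{L^2(Q)},
\]
and the right-hand side tends to $0$ by dominated convergence. Hence $\mathfrak a(w|_{B_1})\ne0$ for a suitable $\chi$.
\end{proof}

\section{Conclusions and a variant with Dirichlet data}\label{sec:conclusions}

\subsection{Departure from the image of the gradient}
The next lemma shows that, under a perturbation of size $t$, the gradient of the minimizer moves a fixed distance away from $\Sigma$ on a set whose volume is not much smaller than $t^2$.

\begin{lemma}\label{stm:conc}
Let $w\in H^1(B_1;\R^2)$ be $A$-harmonic and satisfy \eqref{eq:singular}. Suppose that the maps $v_t\in H^1(B_1;\R^2)$, $t\in(0,1)$, satisfy
\begin{equation}\label{eq:hyp}
\int_{B_1}|\nabla v_t-\nabla u_0-t\nabla w|^2\dd y\le c\,t^4+c\int_{B_{1/2}}\min\big\{t^2|\nabla w|^2,t^4|\nabla w|^4\big\}\dd y.
\end{equation}
Then
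\[
\limsup_{t\to0}\ t^{-2-\alpha}\int_{B_1}\ell(\nabla v_t)^4\dd y=+\infty.
\]
\end{lemma}

\begin{proof}
We perform a blow-up at the scale where $t|\nabla w|$ has a small, fixed size.

\step{Step 1: blow-up of $w$}
Let $E(r)\coloneqq\int_{B_r}|\nabla w|^2\dd y$, and let $r_j$ be a maximum point of $r^{-\gamma}E(r)$ on $[1/j,1]$. By \eqref{eq:singular},
\begin{equation}\label{eq:rj}
r_j^{-\gamma}E(r_j)\to+\infty,\qquad r_j\to0.
\end{equation}
We put $m_j\coloneqq(r_j^{-3}E(r_j))^{1/2}$ and define $w_j$ on $B_{1/r_j}$ by
\[
w_j(x)\coloneqq\frac1{r_jm_j}\Big(w(r_jx)-\fint_{B_{r_j}}w\dd y\Big).
\]
The maps $w_j$ are $A$-harmonic, and by the choice of $r_j$
\begin{equation}\label{eq:growth}
\int_{B_1}|\nabla w_j|^2\dd x=1,\qquad\int_{B_R}|\nabla w_j|^2\dd x\le R^\gamma\quad\text{for }1\le R\le1/r_j.
\end{equation}
Since $A$ is zero-homogeneous and smooth outside the origin, interior estimates on the ball of center $x$ and radius $|x|/2$ give $|\nabla w_j(x)|^2\le c|x|^{\gamma-3}$ for $1\le|x|\le1/(2r_j)$. As $\gamma<1$, we deduce
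\begin{equation}\label{eq:L4}
\int_{B_{1/(2r_j)}\setminus B_1}|\nabla w_j|^4\dd x\le c.
\end{equation}

By Lemma~\ref{stm:linear}(2), a subsequence of $\{w_j\}$ converges strongly in $H^1_{\rm loc}(\R^3;\R^2)$ to an $A$-harmonic map $w_\infty$, which satisfies \eqref{eq:growth} for all $R\ge1$. If $b:\nabla w_\infty$ vanished identically, $w_\infty$ would be $A_0$-harmonic. Lemma~\ref{stm:linear}(1) would then give $1\le cR^{\gamma-\beta_0}$ for all $R>1$, contrary to \eqref{eq:parameters}. Hence there is $R_0>0$ such that
\begin{equation}\label{eq:visible}
\varrho\coloneqq\int_{B_{R_0}}|b:\nabla w_\infty|\dd x>0.
\end{equation}

\step{Step 2: blow-up of $v_t$}
Let $\eta\in(0,1)$ and $t_j\coloneqq\eta/m_j$. By \eqref{eq:rj},
\begin{equation}\label{eq:tj}
t_j^2=\frac{\eta^2r_j^3}{E(r_j)}=o\big(r_j^{3-\gamma}\big).
\end{equation}
In particular $t_j\to0$ and $r_j^{-3}t_j^4\to0$. Recalling that $\nabla u_0$ is zero-homogeneous, we define $Z_j$ on $B_{1/r_j}$ by
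\[
\nabla v_{t_j}(r_jx)=\nabla u_0(x)+\eta\nabla w_j(x)+Z_j(x).
\]
After a change of variables, \eqref{eq:hyp} becomes
\[
\int_{B_{1/r_j}}|Z_j|^2\dd x\le c\,r_j^{-3}t_j^4+c\int_{B_{1/(2r_j)}}\min\big\{\eta^2|\nabla w_j|^2,\eta^4|\nabla w_j|^4\big\}\dd x.
\]
We use \eqref{eq:L4} outside $B_1$ and the strong convergence of $\{w_j\}$ in $B_1$ to obtain
\[
\limsup_{j\to+\infty}\int_{B_{R_0}}|Z_j|^2\dd x\le c\,\eta^4+c\,\eta^2\int_{B_1}\min\big\{1,\eta^2|\nabla w_\infty|^2\big\}|\nabla w_\infty|^2\dd x.
\]
By dominated convergence, the right-hand side is $o(\eta^2)$ as $\eta\to0$.

Since $D\ell$ and $D^2\ell$ are bounded, \eqref{eq:ell} yields
\[
\big|\ell\big(\nabla v_{t_j}(r_jx)\big)-\eta\,b:\nabla w_j\big|\le c\big(\eta^2|\nabla w_j|^2+|Z_j|\big).
\]
Together with \eqref{eq:visible}, this implies
\[
\liminf_{j\to+\infty}\int_{B_{R_0}}\big|\ell\big(\nabla v_{t_j}(r_jx)\big)\big|\dd x\ge\varrho\,\eta-o(\eta).
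\]
We fix $\eta$ so small that the right-hand side is positive. By Jensen's inequality and a change of variables, there is $c_0>0$ such that
\[
\int_{B_1}\ell(\nabla v_{t_j})^4\dd y\ge c_0\,r_j^3\qquad\text{for all large }j.
\]
On the other hand, \eqref{eq:parameters} and \eqref{eq:tj} give $t_j^{2+\alpha}\le t_j^{6/(3-\gamma)}=o(r_j^3)$, and the conclusion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{stm:main}}
It remains to compare two members of the family \eqref{eq:Lkappa}.

\begin{proof}[Proof of Theorem~\ref{stm:main}]
Assume first that $d=3$ and $N=2$. Let $C$, $\chi$, $M$ and $w$ be given by Proposition~\ref{stm:matrix}, and let $0\le\kappa'<\kappa\le\kappa_0$. Let $v_t\in H^1_{tM}$ solve the cell problem for $L_\kappa$.

We apply Lemma~\ref{stm:linearization} to $L_\kappa$, with $P=0$ and with $tM$ and $tw$ in place of $M$ and $w$. The gradient of $w$ is bounded in $Q\setminus B_{1/2}$, because $\mathbf A$ is smooth outside $8\mathbb Z^3$. Since $\bar u=u_0$ and $\mathbf A=A$ in $B_1$, the hypotheses of Lemma~\ref{stm:conc} hold. Using $v_t$ as a competitor for $L_{\kappa'}$, we find
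\[
\Lb_\kappa(tM)-\Lb_{\kappa'}(tM)\ge\fint_Q(L_\kappa-L_{\kappa'})(y,\nabla v_t)\dd y\ge\frac{\kappa-\kappa'}{|Q|}\int_{B_1}\ell(\nabla v_t)^4\dd y.
\]
Therefore
\[
\limsup_{t\to0^+}\ t^{-2-\alpha}\big(\Lb_\kappa(tM)-\Lb_{\kappa'}(tM)\big)=+\infty.
\]
By \eqref{eq:samejet}, $\Lb_\kappa$ and $\Lb_{\kappa'}$ have the same second order Taylor polynomial at $0$. Hence at least one of them satisfies \eqref{eq:main}. In other words, $L_\kappa$ has the required property for every $\kappa\in[0,\kappa_0]$, with at most one exception.

Let now $d\ge3$ and $N\ge2$, and let $L$ be a Lagrangian as above. For $y\in\R^d$ let $y'\coloneqq(y_1,y_2,y_3)$. For $\xi\in\R^{N\times d}$ let $\xi'$ be its upper left $2\times3$ block, and let $\xi''$ collect the other entries. The Lagrangian $L(y',\xi')+\frac12|\xi''|^2$ is admissible. Its cell problem with mean gradient $P$ is solved by adding $u_{P'}(y')-P'y'$ to the first two components of $Py$, as one sees from the Euler--Lagrange system. Its effective Lagrangian is thus $\Lb(P')+\frac12|P''|^2$, which satisfies \eqref{eq:main}.
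\end{proof}

\subsection{A variant for autonomous functionals}
The dependence on $y$ served only to transmit the macroscopic gradient to the singular point. If boundary data are used instead, the same loss of regularity occurs in a homogeneous medium.

\begin{proposition}
For every $\alpha\in(0,1)$ there exist a smooth, uniformly convex $\widehat F\colon\R^{2\times3}\to\R$, whose derivatives of order at least two are bounded, and maps $f_0,f_1\in C^\infty(\Sp;\R^2)$ such that the function
\[
t\mapsto\min\left\{\int_{B_1}\widehat F(\nabla v)\dd x: v\in H^1(B_1;\R^2),\ v=f_0+tf_1\text{ on }\Sp\right\}
\]
is not of class $C^{2,\alpha}$ in any neighborhood of $0$.
\end{proposition}

\begin{proof}
Take $f_0\coloneqq u_0|_\Sp$ and $f_1\coloneqq W$. Let $\mathcal M_\kappa(t)$ be the minimum for the integrand $F_\kappa$, and let $v^\kappa_t$ be the minimizer. The map $z\coloneqq v^\kappa_t-u_0-tw_a$ belongs to $H^1_0(B_1;\R^2)$, so the proof of Lemma~\ref{stm:linearization} gives
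\[
\int_{B_1}|\nabla z|^2\dd x\le c\int_{B_1}\min\big\{t^2|\nabla w_a|^2,t^4|\nabla w_a|^4\big\}\dd x=o(t^2).
\]
In particular, \eqref{eq:hyp} holds with $w=w_a$. By the minimality of $v^\kappa_t$ and the bound on $D^2F_\kappa$,
\[
\mathcal M_\kappa(t)=\int_{B_1}F_\kappa(\nabla u_0+t\nabla w_a)\dd x+o(t^2).
\]
Then \eqref{eq:jet} and dominated convergence yield $\mathcal M_{\kappa_0}(t)-\mathcal M_0(t)=o(t^2)$. If both functions were of class $C^{2,\alpha}$ near $0$, their difference would be $O(|t|^{2+\alpha})$. However,
\[
\mathcal M_{\kappa_0}(t)-\mathcal M_0(t)\ge\kappa_0\int_{B_1}\ell(\nabla v^{\kappa_0}_t)^4\dd x,
\]
and $w_a$ satisfies \eqref{eq:singular} because $1+2a<\gamma$. This contradicts Lemma~\ref{stm:conc}, so we may take $\widehat F=F_0$ or $\widehat F=F_{\kappa_0}$.
\end{proof}

\end{document}
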